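# The Hadwiger Number after ETH: Exact and Approximate Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Lokshtanov, Mihajlin, Saurabh and Zehavi proved that, under the Exponential Time Hypothesis (ETH), the Hadwiger number cannot be computed in time $n^{o(n)}$. Refutations of ETH appeared in October 2026. We prove the same lower bound under weaker hypotheses that are not known to fail. One of them, the hardness of minor testing for arbitrary patterns, is equivalent to the conclusion. We also prove superconstant inapproximability. Under the randomized Satisfiability Hypothesis, even a $(\log n)^{\beta}$-approximation is impossible in time $2^{n^{1-\varepsilon}}$. Unless NP = ZPP, there is no polynomial-time $c\sqrt{\log n}$-approximation.

## 1. Introduction

A *$K_t$-model* in a graph $G$ consists of $t$ disjoint nonempty connected vertex sets, called *branch sets*, every two of which are joined by an edge. The *Hadwiger number* $h(G)$ is the largest such $t$. Dropping connectivity gives the *complete partition number* $\psi(G)\ge h(G)$. We write $n=|V(G)|$, and logarithms are in base 2.

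### Previous results

**Exact computation.** Eppstein [6] proved that computing $h(G)$ is NP-hard. Brute force takes time $n^{O(n)}$, and Fomin et al. [8] excluded time $n^{o(n)}$ under ETH. However, preprints of OpenAI and Anthropic now solve 3-SAT in subexponential time (see [13]), so ETH no longer supports that conclusion. Our proofs do not use these preprints.

Two replacements for ETH are relevant here.

- The *Satisfiability Hypothesis* (SH) [15, 13] says that, for every $\varepsilon>0$, 3-SAT on formulas of size $m$ has no $2^{O(m^{1-\varepsilon})}$-time algorithm. *Randomized SH* includes bounded-error algorithms.
- In *$k\times d$ Clique*, one is given a graph on $[k]\times[d]$ and seeks a clique with one vertex in each of the $k$ rows. This is the general binary constraint satisfaction problem with $k$ variables and $d$ values. Szeider [16] proposed the hypothesis that $k\times k$ Clique has no $k^{o(k)}$-time algorithm.

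**Approximation.** Alon, Lingas and Wahlén [1] gave an $O(\sqrt n)$-approximation for $h$. The best hardness result I know of is Wahlén's [17]: there is no polynomial-time approximation scheme unless P = NP. For $\psi$, Halldórsson, Kortsarz, Radhakrishnan and Sivasubramanian [9] gave an $O(\sqrt{\log n})$-approximation. They proved matching hardness assuming $\mathrm{NP}\not\subseteq\mathrm{RTIME}(n^{O(\log\log n)})$.

### New results

**Theorem 1.** Suppose that $h(G)$ can be computed in time $T(n)$, where $T$ is nondecreasing.

(a) If $T(n)=n^{o(n)}$, then $k\times\lfloor\sqrt k\rfloor$ Clique can be solved in time $k^{o(k)}$.

(b) Let $H$ and $G$ be arbitrary graphs with at most $n$ vertices each. In time $2^{O(n)}T(O(n))$ one can decide whether $H$ is a minor, an induced minor, a contraction, a subgraph, or an induced subgraph of $G$, and whether $H$ has a homomorphism to $G$.

Thus the lower bound of [8] holds as soon as the corresponding bound holds for *any one* of these problems. The reductions of [4, 11] derive such bounds from ETH, so Theorem 1 contains the main theorem of [8]. To my knowledge, the new SAT algorithms refute none of them. Since cliques are particular patterns, part (b) also gives an equivalence:

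> The Hadwiger number is computable in time $n^{o(n)}$ if and only if minor containment for arbitrary $H$ is decidable in time $n^{o(n)}$. The same holds for time $2^{O(n)}$.

For the approximation results, define a *$g$-gap reduction* to be a randomized polynomial-time map from 3-CNF formulas of size $m$ to pairs $(G,k)$ such that:

- if the formula is satisfiable, then always $h(G)\ge gk$;
- otherwise, $\psi(G)<k$ with probability at least $2/3$.

**Theorem 2.** For some constant $\beta>0$ there is a $\lceil(\log m)^{2\beta}\rceil$-gap reduction whose output has at most $m^{1+o(1)}$ vertices and edges. For every constant $g$ there is a $g$-gap reduction with output size $m(\log m)^{O(1)}$.

Consequently, under randomized SH and for every $\varepsilon>0$, the Hadwiger number cannot be approximated within $(\log n)^\beta$ in time $2^{O(n^{1-\varepsilon})}$, or in time $2^{O(h(G)^{2-\varepsilon})}n^{O(1)}$.

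**Theorem 3.** There is a $\lceil\sqrt{\log m}\rceil$-gap reduction. Consequently, for some $c>0$, neither $h$ nor $\psi$ has a polynomial-time $c\sqrt{\log n}$-approximation unless NP = ZPP. For randomized algorithms, the same holds unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The exponent $n^{1-\varepsilon}$ in Theorem 2 is optimal up to $\varepsilon$, by brute force. For $\psi$, Theorem 3 is tight up to the constant and weakens the assumption of [9].

**Limitations.** I do not obtain Theorem 1(a) for $k\times k$ Clique, so the hypothesis there is formally stronger than Szeider's. The proof stores about $kd^2$ conflicts in a graph on $O(k)$ vertices, which is why it stops at $d=\sqrt k$. I also do not derandomize Theorems 2 and 3.

## 2. Exact computation

### 2.1 Guards

The first lemma generalizes a gadget of [8].

**Lemma 4.** Let $J$ be a graph on $p$ vertices, let $D_1,\dots,D_s\subseteq V(J)$, and put $M=2p+1$. Form $J'$ by adding a clique consisting of $s$ groups of $M$ vertices, and joining group $i$ completely to $D_i$. Then $h(J')\ge sM+t$ if and only if $J$ has a $K_t$-model in which every branch set meets every $D_i$.

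*Proof.* Such a model extends to $J'$ by taking the new vertices as singleton branch sets.

Conversely, take a $K_{sM+t}$-model in $J'$ with $z$ singleton branch sets. Counting vertices gives $z+2(sM+t-z)\le sM+p$, so $z\ge sM-p$. Hence at most $2p$ vertices are not singleton branch sets, and every group contains a singleton branch set. At least $t$ branch sets avoid the new vertices. Each of them is joined to these singletons, so it meets every $D_i$. ∎

### 2.2 A general mapping problem

An instance of *Block Mapping* of size $N$ consists of:

- sets $U,W$ with at most $N$ elements each, and lists $L(u)\subseteq W$ for $u\in U$;
- a partition $(U_x)_{x\in I}$ of $U$ into nonempty blocks;
- relations $R_1,R_2\subseteq U^2$, $R\subseteq I^2$, and $S_1,S_2,S\subseteq W^2$.

A *solution* is a map $\phi:U\to W$ with the following properties.

- **(M1)** $\phi(u)\in L(u)$ for all $u$.
- **(M2)** For $j=1,2$, if $(u,u')\in R_j$ then $(\phi(u),\phi(u'))\in S_j$.
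- **(M3)** If $(x,y)\in R$ then $S\cap(\phi(U_x)\times\phi(U_y))\ne\emptyset$.

**Lemma 5.** The existence of a bijective solution reduces in polynomial time to one Hadwiger number instance with $O(N)$ vertices. The existence of an arbitrary solution reduces to at most $4^N$ such instances.

*Proof.* The second claim follows from the first as in [4]. Guess all the numbers $|\phi^{-1}(w)|$, in at most $4^N$ ways. Replace each $w$ by that many copies, which inherit its list memberships and relations.

For the first claim, assume $|U|=|W|$.

*Construction.* We build a graph $J$ with layers $0,\dots,9$. Layer $i$ contains a copy $W^i=\{w^i:w\in W\}$ of $W$, together with some *roots*.

- For $i\le7$, the roots are $u^i$ for $u\in U$. Join $u^i$ to $w^i$ for each $w\in L(u)$.
- For $i\in\{8,9\}$, the roots are $x^i$ for $x\in I$. Join $x^i$ to all of $W^i$.

There are no other edges between roots and non-roots. The following pairs of layers have a *demand* relation and a *supply* relation.

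| Layers $(i,j)$ | Demand | Supply |
|---|---|---|
| $(0,j)$ for $1\le j\le7$ | equality on $U$ | equality on $W$ |
| $(1,2)$ | $R_1$ | $S_1$ |
| $(1,3)$ | $R_2$ | $S_2$ |
| $(4,8),(5,8),(6,9),(7,9)$ | $\{(u,x):u\in U_x\}$ | equality on $W$ |
| $(8,9)$ | $R$ | $S$ |

Two distinct roots are adjacent unless they are $a^i,b^j$ with $(a,b)$ in the demand of $(i,j)$. The edges between non-roots are exactly the pairs $w^iz^j$ with $(w,z)$ in the supply of $(i,j)$.

Apply Lemma 4 with $t$ equal to the number of roots and with nine sets. One is the set of all roots. For each $0\le i\le7$, another consists of $W^i$ and all roots outside layer $i$. The resulting graph has $O(N)$ vertices.

*From a solution to a model.* Given a bijective solution $\phi$, take the branch sets $\{u^i,\phi(u)^i\}$ for $i\le7$, and $\{x^j\}\cup\phi(U_x)^j$ for $j=8,9$. They are disjoint and connected, and each meets all nine sets. If two roots are nonadjacent, the table, (M2) and (M3) give a supply edge between their branch sets.

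*From a model to a solution.* Take a $K_t$-model of $J$ whose branch sets meet all nine sets. Each branch set contains exactly one root. For $i\le7$, the branch set of $u^i$ must therefore meet $W^i$. Since $|U|=|W|$, it contains exactly one vertex $\phi_i(u)^i$ of $W^i$, and $\phi_i$ is a bijection. Every further vertex of any branch set lies in $Y=W^8\cup W^9$.

Layers $0,\dots,3$ have no neighbours in $Y$. By connectivity, their branch sets are exactly the pairs $\{u^i,\phi_i(u)^i\}$, and $\phi:=\phi_0$ satisfies (M1). The demands of $(0,j)$ force $\phi_j=\phi$ for all $j\le7$. The demands of $(1,2)$ and $(1,3)$ then give (M2).

For $u\in U_x$ and $j\in\{8,9\}$, call $\phi(u)^j$ *misplaced* if it is not in the branch set of $x^j$. Suppose it is misplaced, and let $i$ be either of the two layers in $\{4,\dots,7\}$ paired with $j$. The only neighbour of $\{u^i,\phi(u)^i\}$ in $\{x^j\}\cup Y$ is $\phi(u)^j$. The branch sets of $u^i$ and $x^j$ are joined, so the branch set of $u^i$ contains a vertex of $Y$. That vertex is itself misplaced.

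Thus each misplaced vertex forces two branch sets to contain misplaced vertices, and different misplaced vertices force different branch sets. If there are $r$ misplaced vertices, then $2r\le r$, so $r=0$. The branch set of $x^j$ is therefore exactly $\{x^j\}\cup\phi(U_x)^j$. The demands of $(8,9)$ now give (M3). ∎

### 2.3 Proof of Theorem 1(a)

Fix $0<\varepsilon<1/2$. A *conflict* is a nonadjacent pair of vertices in different rows.

**Step 1: shrink the rows.** Split each row into $\lceil k^\varepsilon\rceil$ parts of size at most $d=\lceil k^{1/2-\varepsilon}\rceil$, and guess which part the solution uses. This gives at most $2^kk^{\varepsilon k}$ instances.

**Step 2: sparsify.** We use high-degree branching, as in [10]. Put $\Delta=d\lceil\log k\rceil$. While some vertex $v$ conflicts with more than $\Delta$ vertices, branch: either delete $v$, or delete all vertices conflicting with $v$. Every solution survives in some branch.

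A path in the branching tree has at most $kd$ steps, and at most $kd/\Delta\le k/\log k$ of them are of the second kind. So there are at most $(kd+1)^{k/\log k}=2^{O(k)}$ leaves. Fix one leaf.

**Step 3: hash the conflicts.** We store the conflicts in a Bloom filter [3] that has no false positives. Choose a prime $p\in[\sqrt k,2\sqrt k]$, and regard the columns as distinct elements of $\mathbb F_p$. For $z_1,\dots,z_k\in\mathbb F_p^2$, define
$$f(i,a)=z_i+(0,a).$$
This map is injective on each row. Say that $f$ *clears* a pair $(v,v')$ if $(f(v),f(v'))\ne(f(y),f(y'))$ for every ordered conflict $(y,y')$. A conflict is never cleared.

Let the $z_i$ be uniform and 4-wise independent. Fix adjacent vertices $v,v'$ in rows $i\ne j$. For a conflict $(y,y')$ in rows $(i',j')$, we bound the probability that $f(y)=f(v)$ and $f(y')=f(v')$.

- If $i'=i$, a collision requires $y=v$, and then $y'\ne v'$. There are at most $\Delta$ such conflicts, each colliding with probability at most $p^{-2}$. The case $j'=j$ is symmetric.
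- If $(i',j')=(j,i)$, there are at most $d^2$ conflicts, each colliding with probability at most $p^{-2}$.
- Otherwise, $z_i-z_{i'}$ and $z_j-z_{j'}$ are independent and uniform. There are at most $kd\Delta$ conflicts, each colliding with probability $p^{-4}$.

For large $k$, the probability that $(v,v')$ is not cleared is therefore at most
$$\frac{2\Delta+d^2}{p^2}+\frac{kd\Delta}{p^4}\le\frac{4d\Delta}{k}\le k^{-\varepsilon}.$$

Evaluating polynomials of degree at most 3 at $k$ distinct points of $\mathbb F_{p^2}$ gives a 4-wise independent sample space of size $p^8$. From this space, greedily choose $f_1,\dots,f_\tau$, where $\tau=\lfloor3/\varepsilon\rfloor+1$. Each choice leaves at most a $k^{-\varepsilon}$ fraction of the remaining adjacent pairs uncleared. There are initially at most $k^3$ pairs, so none remains. Hence **two vertices in different rows are adjacent if and only if some $f_t$ clears them.**

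**Step 4: encode as Block Mapping.** Put
$$U=[k]\times[\tau]\times\{0,1\},\qquad W=[\tau]\times\{0,1\}\times\mathbb F_p^2.$$
The block $U_i$ consists of the elements with first entry $i$. For $v=(i,a)$, let $f'_t(v)=(a,b)$, where $b$ is the second coordinate of $f_t(v)$. The lists are
$$L(i,t,0)=\{(t,0,f_t(v)):v\text{ in row }i\},\qquad L(i,t,1)=\{(t,1,f'_t(v)):v\text{ in row }i\}.$$
Each list entry names a unique vertex of row $i$.

Let $R_1$ consist of the pairs $((i,t,0),(i,t,1))$, and let $S_1$ require equal second coordinates in $\mathbb F_p^2$. Let $R_2$ consist of the pairs $((i,t,1),(i,t',1))$, and let $S_2$ require equal first coordinates in $\mathbb F_p^2$. Each coordinate of $f'_t$ is injective on a row. So (M1) and (M2) say exactly that all elements of $U_i$ name the same vertex $v_i$.

Let $R$ consist of all $(i,j)$ with $i\ne j$. Let $S$ consist of the pairs $((t,0,z),(t,0,z'))$ for which $(z,z')$ is not the $f_t$-image of a conflict. Then (M3) says that every $(v_i,v_j)$ is cleared by some $f_t$. Equivalently, the $v_i$ form a clique.

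**Running time.** The instance has size $O(k/\varepsilon)$. By Lemma 5, the total time for fixed $\varepsilon$ is
$$k^{\varepsilon k}\,2^{O(k/\varepsilon)}\,T(O(k/\varepsilon))=k^{(\varepsilon+o(1))k}.$$
Run brute force and the algorithms for $\varepsilon=1/3,1/4,\dots,1/k$ in parallel, abandoning any run in which Step 3 fails. Every completed run is correct, and the first one finishes in time $k^{o(k)}$. ∎

### 2.4 Proof of Theorem 1(b)

Lists are unrestricted here, and relations not mentioned are empty. Edge sets are viewed as symmetric relations.

For minors, guess the set $W\subseteq V(G)$ covered by the branch sets, and the shapes of spanning trees of the branch sets. These shapes form an ordered forest of rooted plane trees with $|W|$ nodes and one tree for each $x\in V(H)$. There are at most $4^n$ such forests.

Let $U$ be the node set of the forest, and let $U_x$ be the tree of $x$. Let $R_1$ be the edge set of the forest, $R=E(H)$, and $S_1=S=E(G[W])$. Then $H$ is a minor of $G$ if and only if some guess has a bijective solution.

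The other problems are variants of this.

- For induced minors, also let $R_2$ be the union of $U_x\times U_y$ over distinct nonadjacent $x,y\in V(H)$. Let $S_2$ be nonadjacency in $G[W]$.
- For contractions, additionally require $W=V(G)$.
- For subgraphs and induced subgraphs, use the minor and induced minor encodings with single-node trees.
- For homomorphisms, take $U=V(H)$, $W=V(G)$, $R_1=E(H)$ and $S_1=E(G)$, and allow non-bijective solutions.

Lemma 5 gives the stated time in every case. ∎

## 3. Tools for the gap reductions

Our reductions build on two earlier ideas. Hiding labels to obtain many disjoint solutions comes from work on the domatic number [7]. Randomly wiring covering instances to bound $\psi$ comes from [9].

### Games

A *game* is a bipartite multigraph with $M$ edges, an alphabet $\mathbb Z_q$ with $q\ge2$, and a relation $C_e\subseteq\mathbb Z_q^2$ on each edge. Its *value* is the largest fraction of edges satisfied by a labelling of the vertices. It is a *projection game* if, on every edge, each left label is compatible with at most one right label. By adding useless labels, we may take $q$ to be a power of two.

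A game made from a formula has *soundness* $\delta$ if its value is $1$ when the formula is satisfiable and at most $\delta$ otherwise. We use three known results.

- **(MR)** [14]. There is a constant $c_0$ with the following property. For $\delta=\delta(m)\le1/2$, a formula of size $m$ can be turned into a projection game of soundness $\delta$ with $M\le m^{1+o(1)}\delta^{-c_0}$ and $\log q\le\delta^{-c_0}$. The time is polynomial in $m$ and $2^{\delta^{-c_0}}$. We only need $\delta\ge(\log m)^{-O(1)}$.
- **(BMV)** [2]. For every constant $\delta>0$, one can obtain soundness $\delta$ in polynomial time with $M\le m(\log m)^{O(1)}$ and $q=O(1)$.
- **(DS)** [5]. If a projection game has value at most $\rho$, its $t$-fold parallel repetition has value at most $(2\sqrt\rho/(1+\rho))^{t/2}\le(4\rho)^{t/4}$. The repeated game has $M^t$ edges and alphabet size $q^t$.

### Cloning

Given an integer $D\ge1$, replace each vertex $v$ of a game by $D\deg(v)$ clones. This gives $N=2DM$ *variables*. Define a distribution $\mu$ on *constraints* $(u,v,C)$ as follows. Choose a uniform edge $e$, choose independent uniform clones $u,v$ of its left and right ends, and put $C=C_e$.

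Each variable occurs with probability $2/N$. Each particular pair $(u,v)$ has probability at most $1/(MD^2)$.

The best probability of satisfying a $\mu$-random constraint equals the value of the game. Indeed, a labelling of the game lifts to the clones. Conversely, given a labelling of the clones, give each original vertex the label of a random clone.

### Codes

The *cloud* of a variable $v$ is $X_v=\{v\}\times\{0,1\}\times\mathbb Z_q$. For $r\in\mathbb Z_q$, the $r$-th *code* of a label $a$ at $v$ is
$$\{(v,0,r),\,(v,1,r+a)\}.$$
For every $a$, the $q$ codes of $a$ partition $X_v$.

For a set $S$, let $L_S(v)$ be the set of labels that have a code at $v$ contained in $S$. Then $|L_S(v)|\le|S\cap X_v|^2$.

### Concentration

**Lemma 6.** Let $B,q,g$ and $k=Bq/g$ be positive integers, and let $0<\eta\le1$. Let $G$ be a random graph on a fixed set of $n\ge\max(k,2)$ vertices. Suppose its edges are the union of a fixed set $E_0$ and at most $B^2$ independent random sets, called *gadgets*, each of size at most $16q^2$.

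Suppose that for every $k$ disjoint vertex sets, the expected number of ordered pairs of distinct sets joined by no gadget edge is at least $\eta k^2$. If
$$\eta^2B^2\ge10^4g^4\bigl(|E_0|+n\log(n+1)\bigr),\tag{1}$$
then $\psi(G)<k$ with probability at least $0.9$.

*Proof.* Fix the $k$ sets, and let $Z$ count these ordered pairs. Changing one gadget changes $Z$ by at most $32q^2$. The bounded differences inequality [12] gives
$$\Pr[Z\le\eta k^2/2]\le\exp\left(-\frac{2(\eta k^2/2)^2}{B^2(32q^2)^2}\right)=\exp\left(-\frac{\eta^2B^2}{2048g^4}\right)\le(n+1)^{-4n}.$$
There are at most $(n+1)^n$ choices of the sets. So with probability at least $0.9$, every choice has $Z>\eta k^2/2$. The edges of $E_0$ join at most $2|E_0|$ ordered pairs, and $2|E_0|<\eta k^2/2$ by (1). Hence some pair remains unjoined. ∎

All distributions below can be sampled using fair coins, with negligible error and without leaving their supports.

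## 4. An almost-linear gap reduction

**Proposition 7.** Let $g\ge2$ be an integer and put $\ell=10^4g^2$. Given a game, one can sample a pair $(G,k)$ with
$$|V(G)|+|E(G)|\le M\log^2(2M)\,q^{O(g^6)},$$
in time polynomial in this bound, such that:

- if the game has value $1$, then always $h(G)\ge gk$;
- if it has value at most $\ell^{-5}$, then $\psi(G)<k$ with probability at least $0.8$.

*Proof.* Set
$$\eta=\tfrac12(5q^2)^{-2\ell^3},\quad \Lambda=g\lceil\eta^{-3}\log(2M)\rceil,\quad B=\Lambda\lceil\sqrt M\rceil,\quad k=Bq/g.$$
Clone the game with $D=2\ell\Lambda$, so that $N=4\ell\Lambda M$.

**Blocks.** Place each variable independently and uniformly in one of the blocks $V_1,\dots,V_B$. For $i<j$, put
$$p_{ij}=\Pr_{(u,v,C)\sim\mu}[u\in V_i,\ v\in V_j].$$
Call $(i,j)$ *deficient* if $p_{ij}<1/(2B^2)$.

We have $\mathbb E\,p_{ij}=B^{-2}$. Only equal pairs $(u,v)$, and pairs sharing one variable, contribute to the variance. Therefore
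$$\operatorname{Var}p_{ij}\le\frac1{MD^2B^2}+\frac{N(2/N)^2}{B^3}.$$
By Chebyshev's inequality, $(i,j)$ is deficient with probability at most
$$\frac{4B^2}{MD^2}+\frac{16B}{N}\le\frac{12}{\ell}.$$
By Markov's inequality, with probability at least $0.9$,
$$\text{at most }120B^2/\ell\text{ pairs are deficient.}\tag{2}$$
Finally, add a dummy variable $o_i$ to each block $V_i$.

**The graph.** The vertex set is the union of all clouds. Order the variables in each block. The set $E_0$ makes every cloud a clique and joins consecutive clouds of a block completely.

For every $i<j$, independently create a gadget in two stages.

1. Choose a constraint $(u,v,C)$. If $(i,j)$ is deficient, use $(o_i,o_j,\mathbb Z_q^2)$. Otherwise, sample from $\mu$ conditioned on $u\in V_i$ and $v\in V_j$.
2. Call $F\subseteq X_u\times X_v$ *safe* if it contains no product $A\times A'$ where $A$ is a code of $a$ at $u$, $A'$ is a code of $b$ at $v$, and $(a,b)\in C$. Choose $F$ uniformly among the safe sets of size at most $2\ell^2$. The gadget's edges are $(X_u\times X_v)\setminus F$.

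The empty set is safe, and there are at most $(5q^2)^{2\ell^2}$ choices for $F$. We have
$$n=2q(N+B)\le16q\ell\Lambda M,\qquad |E_0|\le4qn,$$
and at most $4q^2B^2$ gadget edges. This gives the size and time bounds.

**Completeness.** Let $\sigma$ be a satisfying labelling, and give the dummies label $0$. For $i\in[B]$ and $r\in\mathbb Z_q$, take the union of the $r$-th codes of $\sigma(v)$ over all $v\in V_i$.

These $Bq$ sets are disjoint. The edges of $E_0$ make each set connected and join sets from the same block. Safety guarantees an edge between sets from different blocks. Hence $h(G)\ge Bq=gk$.

**Soundness.** Fix blocks satisfying (2), and fix disjoint vertex sets $P_1,\dots,P_k$. For distinct $x,y\in[k]$, call $(x,y)$ *active* at a constraint $(u,v,C)$ if $P_x$ meets $X_u$ and $P_y$ meets $X_v$. At most $4q^2$ pairs are active at any constraint. An active pair is

- *large* if $|P_x\cap X_u|>\ell$ or $|P_y\cap X_v|>\ell$;
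- *satisfying* if it is not large and $C\cap(L_{P_x}(u)\times L_{P_y}(v))\ne\emptyset$.

At any constraint, at most $2\cdot(2q/\ell)\cdot2q=8q^2/\ell$ pairs are large.

To count satisfying pairs, label each variable $v$ independently as follows. Choose a uniform vertex of $X_v$. If it lies in some $P_x$ with $L_{P_x}(v)\ne\emptyset$, choose a uniform label from that list. Otherwise use label $0$.

A constraint with $s$ satisfying pairs is then satisfied with probability at least $s/(4q^2\ell^4)$. Since the value is at most $\ell^{-5}$, we get $\mathbb E_\mu[s]\le4q^2/\ell$.

Now reveal only the first stage of every gadget. The conditional distributions used at non-deficient pairs sum to at most $2B^2\mu$. So the expected number of large or satisfying pairs, summed over all gadgets, is at most
$$B^2\frac{8q^2}{\ell}+\frac{120B^2}{\ell}\,4q^2+2B^2\frac{4q^2}{\ell}=\frac{496g^2k^2}{\ell}<\frac{k^2}{20}.$$

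Call a gadget *relevant* to $(x,y)$ if $(x,y)$ or $(y,x)$ is active at its constraint. Each gadget is relevant to at most $8q^2$ ordered pairs. Thus at most $8q^2B^2/\ell<k^2/10$ ordered pairs have more than $\ell$ relevant gadgets.

Call $(x,y)$ *good* if it has at most $\ell$ relevant gadgets, and neither $(x,y)$ nor $(y,x)$ is large or satisfying at any gadget. The expected number of good pairs is at least
$$k(k-1)-k^2/10-k^2/10\ge k^2/2.$$

For a good pair and a relevant gadget, consider
$$F^*=\bigl((P_x\cap X_u)\times(P_y\cap X_v)\bigr)\cup\bigl((P_y\cap X_u)\times(P_x\cap X_v)\bigr).$$
This set has size at most $2\ell^2$. Its two products share no row or column, so any product of codes inside $F^*$ lies inside one of them. Neither orientation is satisfying, so $F^*$ is safe.

With probability at least $(5q^2)^{-2\ell^3}=2\eta$, every relevant gadget chooses its $F^*$ in the second stage. In that event, no gadget edge joins $P_x$ and $P_y$. This proves the expectation hypothesis of Lemma 6.

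It remains to check (1). Our parameters give $n+1\le\eta^{-4}(2M)^2$ and $10^4g^4\le\ell^2$. Consequently,
$$\frac{\eta^2B^2}{n}\ge\frac{\log(2M)}{16q\ell\eta},\qquad \frac{|E_0|}{n}+\log(n+1)\le10q\log(1/\eta)\log(2M).$$
So (1) follows from
$$\frac{1/\eta}{\log(1/\eta)}\ge\eta^{-1/2}\ge(5q^2)^{\ell^3}\ge160q^2\ell^3.$$
By (2) and Lemma 6, the overall success probability is at least $0.81$. ∎

**Proof of Theorem 2.** Apply (MR) with $\delta=(10^4g^2)^{-5}$, followed by Proposition 7. The output has size at most $m^{1+o(1)}2^{g^{O(1)}}$. This is $m^{1+o(1)}$ for $g=\lceil(\log m)^{2\beta}\rceil$ and a sufficiently small constant $\beta>0$. For constant $g$, use (BMV) instead of (MR).

In the first reduction, $(\log n)^\beta\le g$ for large $m$, so a $(\log n)^\beta$-approximation distinguishes the two cases. Moreover,
$$n\le m^{1+o(1)},\qquad h(G)\le1+\sqrt{2|E(G)|}\le m^{1/2+o(1)}.$$
Either running time in the theorem would therefore contradict randomized SH. ∎

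## 5. A gap of order $\sqrt{\log n}$

In Section 4, a typical pair of sets stays unjoined with probability $q^{-O(g^6)}$. To reach $g=\sqrt{\log m}$ with polynomial size, we need probability $e^{-O(g^2)}$, independent of the alphabet size. We achieve this by using games at several scales, so that small sets are tested with small alphabets.

Throughout this section, $g=\lceil\sqrt{\log m}\rceil$.

**Lemma 8.** There is an absolute constant $c_1$ with the following property. From a formula of size $m$, one can construct in polynomial time

- a set $X$ and an integer $q\le|X|$,
- nonnegative weights $w$ on $X$ with total $w(X)\le q$, and
- a sampler for a random set $\mathbf T\subseteq X$ with $|\mathbf T|\le4q$,

such that $\pi(S):=\Pr[\mathbf T\cap S\ne\emptyset]$ satisfies the following.

(a) If the formula is satisfiable, then $X$ can be partitioned into $q$ sets $S$, each with $\pi(S)=1$.

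(b) Otherwise, all $S,S'\subseteq X$ of weight at most $2g$ satisfy
$$1-\pi(S)\pi(S')\ge\exp\bigl(-c_1w(S)w(S')\bigr).$$

*Proof.* **The games.** Put $\ell_s=2^{2^s}$ for $s\ge1$. Let $s^*$ be least with $\ell_{s^*}\ge2g$, so that $\ell_{s^*}\le4g^2$. For $s\le s^*$, put $\delta_s=2^{-18}\ell_s^{-8}$.

Let $t=\lceil128c_0\rceil$. Apply (MR) with soundness $\delta_s^{4/t}/4$, and then apply (DS) with $t$ repetitions. This gives a polynomial-size game of soundness $\delta_s$. Its alphabet size $q_s$ is a power of two, and
$$\log q_s=O(\delta_s^{-1/32})=O(\ell_s^{1/4}).\tag{3}$$
In particular, $q:=\max_s q_s\le2^{O(\sqrt g)}$, and every $q_s$ divides $q$.

Clone each game with $D=1$. At scale $s$ this gives $N_s$ variables and a distribution $\mu_s$. Different scales use disjoint sets of variables.

Give every variable the cloud $X_v=\{v\}\times\{0,1\}\times\mathbb Z_q$. Let $X^{(s)}$ be the union of the clouds at scale $s$, and let $X=\bigcup_sX^{(s)}$. Each element of $X^{(s)}$ has weight $2^{-s}/(2N_s)$. Then $w(X^{(s)})=2^{-s}q$, so $w(X)\le q$.

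The *residue* of an element of $X^{(s)}$ is obtained by reducing its last coordinate modulo $q_s$. Codes and lists for residues are taken over $\mathbb Z_{q_s}$.

**The random set.** Sample $\mathbf T$ as follows.

1. Choose $s\le s^*$ with probability proportional to $2^{-s}$. This probability lies in $[2^{-s},2^{1-s}]$.
2. Sample $(u,v,C)\sim\mu_s$.
3. Form a set $A$ by including each of the $4q_s$ residues at $u$ and $v$ independently with probability $1/(4q_s)$.
4. If $C\cap(L_A(u)\times L_A(v))\ne\emptyset$, replace $A$ by $\emptyset$.
5. Let $\mathbf T$ consist of the elements of $X_u\cup X_v$ whose residues are not in $A$.

**Proof of (a).** Take a satisfying labelling $\sigma$ at every scale, representing labels by integers. For $r\in\mathbb Z_q$, put
$$S_r=\bigcup_v\{(v,0,r),(v,1,r+\sigma(v))\}.$$
These sets partition $X$. If $S_r$ missed $\mathbf T$, the final set $A$ would contain codes of both $\sigma(u)$ and $\sigma(v)$. Step 4 excludes this.

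**Proof of (b).** At scale $s$,
$$\mathbb E_{\mu_s}|S\cap(X_u\cup X_v)|=\frac2{N_s}|S\cap X^{(s)}|=4\cdot2^s\,w(S\cap X^{(s)}).\tag{4}$$
Averaging over the scales gives
$$\pi(S)\le8w(S).\tag{5}$$

Next put $x=\max(2,w(S))\le2g$, and let $s\ge1$ be least with $\ell_s\ge x$. Then $s\le s^*$ and $\ell_s\le x^2$. Put $y=16\cdot2^sx$, so that $y\le16\ell_s^2$. Let $\bar S$ be the set of residues of $S\cap X^{(s)}$.

By (4) and Markov's inequality, a $\mu_s$-random constraint satisfies
$$|S\cap(X_u\cup X_v)|\le y\tag{6}$$
with probability at least $3/4$.

Label each variable $v$ independently and uniformly from $L_{\bar S}(v)$, using $0$ if the list is empty. Suppose a constraint obeys (6) and $C$ meets $L_{\bar S}(u)\times L_{\bar S}(v)$. Then this labelling satisfies it with probability at least $y^{-4}$. Such constraints therefore have total probability at most $y^4\delta_s\le1/4$.

Hence, with probability at least $1/2$, condition (6) holds and the lists contain no pair of $C$. For such a constraint, Step 3 picks exactly the residues of $S\cap(X_u\cup X_v)$ with probability at least
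$$(4q_s)^{-y}\left(1-\frac1{4q_s}\right)^{4q_s}\ge\frac14(4q_s)^{-y}.$$
Step 4 keeps this set, and then $\mathbf T$ misses $S$.

We have $2^s=\log\ell_s\le2\log x$, and (3) gives $\log q_s=O(\sqrt x)$. Thus, for an absolute constant $c_2$,
$$1-\pi(S)\ge2^{-s-3}(4q_s)^{-y}\ge\exp\bigl(-O(x^{3/2}\log x)\bigr)\ge e^{-c_2x^2}.\tag{7}$$

Finally, assume without loss of generality that $w(S)\le w(S')$.

- If $w(S)\le1/16$, then (5) gives $\pi(S)\pi(S')\le\min\{1/2,\,64w(S)w(S')\}$. Now use $1-z\ge e^{-2z}$ for $0\le z\le1/2$.
- If $w(S)>1/16$, then $x\le32w(S)$. So (7) gives $1-\pi(S)\pi(S')\ge\exp(-1024c_2\,w(S)w(S'))$.

This proves (b) with $c_1=\max(128,1024c_2)$. ∎

**Proof of Theorem 3.** Let $B=gm^{c_3}$ for a sufficiently large integer constant $c_3$, and put $k=Bq/g$. Take $B$ disjoint weighted copies of $X$. The set $E_0$ makes each copy a clique.

For each $i<j$, draw fresh independent samples $\mathbf T,\mathbf T'$. Join $\mathbf T$ in copy $i$ completely to $\mathbf T'$ in copy $j$. Each such gadget has at most $16q^2$ edges.

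*Completeness.* Partition every copy as in Lemma 8(a). Each part is a clique, and parts in the same copy are joined. Parts in different copies are also joined, because each part meets every possible sample. Hence $h(G)\ge Bq=gk$.

*Soundness.* Fix $k$ disjoint vertex sets. Their total weight is at most $Bq=gk$, so at least $k/2$ of them have weight at most $2g$. At most $B|X|^2$ ordered pairs of sets meet a common copy. For large $c_3$, there are therefore at least $k^2/8$ ordered pairs $(P,P')$ of distinct sets that both have weight at most $2g$ and meet no common copy.

For such a pair, let $P_i$ and $P'_j$ be their intersections with copies $i$ and $j$. Different pairs $(i,j)$ with $P_i,P'_j\ne\emptyset$ correspond to different gadgets. By Lemma 8(b), the probability that no gadget joins $P$ and $P'$ is
$$\prod_{i,j}\bigl(1-\pi(P_i)\pi(P'_j)\bigr)\ge e^{-c_1w(P)w(P')}\ge e^{-4c_1g^2}.$$
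So the expectation hypothesis of Lemma 6 holds with $\eta=e^{-4c_1g^2}/8=m^{-O(1)}$.

We have $n=B|X|$, $|E_0|\le B|X|^2$ and $|X|=m^{O(1)}$. Hence (1) holds when $c_3$ is large enough, and $\psi(G)<k$ with probability at least $0.9$.

*Consequences.* The reduction has polynomial size, so $g\ge c\sqrt{\log n}$ for an absolute constant $c>0$. A $c\sqrt{\log n}$-approximation of either $h$ or $\psi$ distinguishes the two cases. Completeness holds for every outcome of the reduction, so a deterministic approximation would put 3-SAT in coRP, which implies NP = ZPP. A bounded-error approximation would put 3-SAT in BPP. ∎

## References

1. N. Alon, A. Lingas, M. Wahlén. Approximating the maximum clique minor and some subgraph homeomorphism problems. *Theoret. Comput. Sci.* 374, 2007.
2. M. Bafna, D. Minzer, N. Vyas, with an appendix by Z. Yun. Quasi-linear size PCPs with small soundness from HDX. arXiv:2407.12762.
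3. B. H. Bloom. Space/time trade-offs in hash coding with allowable errors. *Commun. ACM* 13, 1970.
4. M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki, A. Socała. Tight lower bounds on graph embedding problems. *J. ACM* 64, 2017.
5. I. Dinur, D. Steurer. Analytical approach to parallel repetition. *STOC*, 2014.
6. D. Eppstein. Finding large clique minors is hard. *J. Graph Algorithms Appl.* 13, 2009.
7. U. Feige, M. M. Halldórsson, G. Kortsarz, A. Srinivasan. Approximating the domatic number. *SIAM J. Comput.* 32, 2002.
8. F. V. Fomin, D. Lokshtanov, I. Mihajlin, S. Saurabh, M. Zehavi. Computation of Hadwiger number and related contraction problems: tight lower bounds. *ACM Trans. Comput. Theory* 13, 2021. arXiv:2004.11621.
9. M. M. Halldórsson, G. Kortsarz, J. Radhakrishnan, S. Sivasubramanian. Complete partitions of graphs. *Combinatorica* 27, 2007.
10. D. S. Johnson, M. Szegedy. What are the least tractable instances of max independent set? *SODA*, 1999.
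11. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47, 2018.
12. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
13. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
14. D. Moshkovitz, R. Raz. Two-query PCP with subconstant error. *J. ACM* 57, 2010.
15. R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
16. S. Szeider. After ETH: the $k\times k$ Clique Hypothesis. 2026. Cited as described in [13].
17. M. Wahlén. On the complexity of approximating the Hadwiger number. *Theoret. Comput. Sci.* 410, 2009.
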